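\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\W}{\dot W^{s,p,\alpha,\Lambda}(\R^d)}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\bg}{{\bar\gamma}}

\title[A short proof of the radial CKN inequalities]
{A short proof of the Caffarelli-Kohn-Nirenberg inequalities for radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Caffarelli-Kohn-Nirenberg inequalities of order
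$0<s\le 1$ for radial functions, due to Mallick and Nguyen. The whole range of parameters is
covered, including the endpoint and the logarithmic cases. The proof compares a function with a
one-sided average whose length depends on the value of the function. It needs no dyadic
decomposition and no Sobolev, Poincar\'e, or Gagliardo-Nirenberg inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge 2$, $0<s\le 1$, $1\le p,q,\tau<\infty$, $0<a\le 1$, and $\alpha,\beta,\gamma\in\R$
satisfy the balance law
\begin{equation}\label{balance}
\frac1\tau+\frac\gamma d
=a\Big(\frac1p+\frac{\alpha-s}{d}\Big)+(1-a)\Big(\frac1q+\frac\beta d\Big),
\end{equation}
and let $\sigma$ be given by
\begin{equation}\label{def-sigma}
\gamma=a\sigma+(1-a)\beta .
\end{equation}
For $s=1$ and locally integrable weights, Caffarelli, Kohn, and Nirenberg \cite{CKN} determined
when
\[
\||x|^\gamma u\|_{L^\tau(\R^d)}
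\le C\,\||x|^\alpha\nabla u\|_{L^p(\R^d)}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a}
\quad\text{for all } u\in C^1_c(\R^d).
\]
Nguyen and Squassina \cite{NS} extended these (CKN) inequalities to $0<s<1$. Both results require
$\alpha-\sigma\ge0$. Mallick and Nguyen \cite{MN} proved that for radial functions this can be
relaxed to $\alpha-\sigma\ge-(d-1)s$, and no further. The purpose of this paper is to give a
simpler proof of their inequalities. We work under the condition
\begin{equation}\label{range}
-(d-1)s\le\alpha-\sigma\le s .
\end{equation}

\medskip
We start with the fractional case. For $0<s<1$, $\Lambda>1$, and a measurable function $u$, set
\begin{equation}\label{def-D}
Du(x)=\bigg(\int_{\{\Lambda^{-1}|x|\le|y|\le\Lambda|x|\}}
\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dy\bigg)^{1/p},
\qquad
\|u\|_{\W}=\||x|^\alpha Du\|_{L^p(\R^d)} .
\end{equation}
This is the semi-norm used in \cite{MN}. We write $B_R=\{x\in\R^d;\ |x|<R\}$, and we agree that
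$0\cdot\infty=0$ and that $X^0=1$ for $0\le X\le\infty$. The main theorem concerns the case
$1/\tau+\gamma/d\ne0$.

\begin{thm}\label{thm1}
Let $d\ge2$, $0<s<1$, $p,q,\tau\ge1$, $0<a\le1$, $\alpha,\beta,\gamma\in\R$, and $\Lambda>1$ be
such that \eqref{balance}, \eqref{def-sigma}, and \eqref{range} hold. Let
$u\in L^1_{loc}(\R^d\setminus\{0\})$ be radial, and suppose that either
\begin{itemize}
\item[$i)$] $\frac1\tau+\frac\gamma d>0$ and $u$ has compact support in $\R^d$, or
\item[$ii)$] $\frac1\tau+\frac\gamma d<0$ and $u$ vanishes near the origin.
\end{itemize}
Then, with $C$ independent of $u$,
\begin{equation}\label{thm1-cl}
\||x|^\gamma u\|_{L^\tau(\R^d)}\le C\,\|u\|_{\W}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a}.
\end{equation}
\end{thm}

The same argument gives the limiting case $1/\tau+\gamma/d=0$.

\begin{thm}\label{thm2}
Let the parameters be as in Theorem~\ref{thm1}, with $\frac1\tau+\frac\gamma d=0$, and let $\mu>1$
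satisfy $\mu\ge\tau$. Let $u\in L^1_{loc}(\R^d\setminus\{0\})$ be radial and let $R>0$. With $C$
independent of $u$ and $R$,
\begin{itemize}
\item[$i)$] if $u=0$ outside $B_R$, then
\[
\bigg(\int_{B_R}\frac{|x|^{\gamma\tau}|u|^\tau}{\ln^\mu(2R/|x|)}\,dx\bigg)^{1/\tau}
\le C\,\|u\|_{\W}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a};
\]
\item[$ii)$] if $u=0$ in $B_R$, then
\[
\bigg(\int_{\R^d\setminus B_R}\frac{|x|^{\gamma\tau}|u|^\tau}{\ln^\mu(2|x|/R)}\,dx\bigg)^{1/\tau}
\le C\,\|u\|_{\W}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a}.
\]
\end{itemize}
\end{thm}

\begin{remark}
For $p>1$ and $-(d-1)s\le\alpha-\sigma<0$, these are \cite[Theorems 1.1 and 1.2]{MN}. We include
$p=1$ and $0\le\alpha-\sigma\le s$ because the same proof covers them.
\end{remark}

Before \cite{MN}, parts of the radial range had been reached through fractional integrals, by Rubin
\cite{Rubin} and by De N\'apoli, Drelichman, and Dur\'an \cite{DDD}. Recently, Roy and Sahu
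\cite{RS} gave another proof of the fractional CKN inequalities, by level sets and symmetrization.
It assumes $\gamma\le0$ and $\tau\ge\max\{p,q\}$ among other conditions, and it is restricted to
radially non-increasing functions when the right-hand side carries weights. To our knowledge, the
only earlier proof for the full radial range is that of \cite{MN}. There the problem is reduced to
a CKN inequality on the line, which is then proved by the method of \cite{NS}. One applies a
fractional Gagliardo-Nirenberg inequality, quoted from \cite{NS}, on each dyadic annulus, sums the
results, and controls the averages over the annuli by a recursion. The limiting case requires a
second, more delicate recursion.

Our proof has none of these steps. Write $|u|$ as a function $f$ of the logarithm of the radius.
The average amount by which $f(t)$ exceeds its values on $(t-\rho,t)$ is at most $C(\rho|x|)^sDu$,
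by Jensen's inequality. It is also at most $f(t)$, as $f\ge0$. The geometric mean of the two bounds
gives
\begin{equation}\label{idea}
f(t)\le\frac1\rho\int_{t-\rho}^tf+C\rho^{as}\,(|x|^sDu)^a\,|u|^{1-a}.
\end{equation}
The product on the right of \eqref{thm1-cl} is thus already present pointwise. It only remains to
choose $\rho$ in terms of $f(t)$ and to integrate. Theorem~\ref{thm1} uses nothing beyond the
inequalities of H\"older, Jensen, and Young, and the cases $sp<1$, $sp=1$, and $sp>1$ need not be
distinguished.

Several ingredients are borrowed. Averaging at a scale which depends on the point, and estimating
the average by the very norm one wants to bound, is Brezis' proof of the unweighted fractional
Sobolev inequality, see \cite[Chapter 15]{Ponce}; such a choice of scale goes back to Hedberg
\cite{Hedberg}. The logarithmic (Emden-Fowler) variable is standard for the CKN inequalities, see,
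e.g., \cite{CW}. The idea of passing to one dimension is taken from \cite{MN}, and
Lemma~\ref{lem-cap} is a pointwise substitute for \cite[Lemma 3.1]{MN}. One-sided averages are a
classical tool for the fractional Hardy inequality, see \cite[Section 1.4.4]{Grisvard}, and the
integration in \eqref{avg2} plays the role of the recursions in \cite{NS,MN}. What we add is the
observation that \eqref{idea} alone accounts for the interpolation, the weights, and the limiting
case.

\medskip
Section~\ref{sect-1d} contains the one dimensional estimate on which everything rests.
Theorems~\ref{thm1} and~\ref{thm2} are deduced from it in Section~\ref{sect-rad}, and their
analogues for $s=1$ in Section~\ref{sect-s=1}.

\section{An inequality for one-sided averages}\label{sect-1d}

From now on, $\|\cdot\|_k$ is the norm of $L^k(0,\infty)$, and $c$, $C$ are positive constants
depending only on the parameters. For a measurable $f:\R\to[0,\infty)$ and $\rho>0$, set
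\[
\Delta_\rho f(t)=\frac1\rho\int_0^\rho\big(f(t)-f(t-h)\big)_+\,dh,
\qquad\text{where } z_+=\max\{z,0\}.
\]

\begin{pro}\label{pro-1d}
Let $1\le m\le\tau<\infty$, $\delta=\frac1m-\frac1\tau$, and $L>0$. Let $f:\R\to[0,\infty)$ and
$g:(0,\infty)\to[0,\infty]$ be measurable, with $f=0$ on $(-\infty,0)$ and
\begin{equation}\label{hyp}
\Delta_\rho f(t)\le\rho^\delta g(t)\quad\text{for } t>0 \text{ and } 0<\rho\le L .
\end{equation}
Then, with $C$ independent of $f$ and $g$,
\begin{itemize}
\item[$i)$] $\|e^{-\kappa t}f\|_\tau\le C\|e^{-\kappa t}g\|_m$ if $\kappa>0$;
\item[$ii)$] $\|(t+\ln2)^{-\mu/\tau}f\|_\tau\le C\|g\|_m$ if $\mu>1$ and $\mu\ge\tau$.
\end{itemize}
\end{pro}

\begin{proof}
Let $w(t)$ be $e^{-\kappa t}$ in case $i)$ and $(t+\ln2)^{-\mu/\tau}$ in case $ii)$. Thus $w$ is
decreasing and belongs to $L^\tau(0,\infty)$. Set $G(t)=\int_0^tg$.

\medskip
\noindent{\bf Step 1.} We prove that
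\begin{equation}\label{key}
\|wf\|_\tau\le C\|wG\|_\tau+C\|wg\|_m .
\end{equation}
Replacing $f$ by $\min\{f,n\}$ does not increase $\Delta_\rho f$. By monotone convergence, we may
therefore assume that $f$ is bounded, so that $F=wf$ is in $L^\tau(0,\infty)$. By homogeneity in
$(f,g)$, we may also assume that $\|F\|_\tau=1$.

Denote $f_\rho(t)=\frac1\rho\int_{t-\rho}^tf$. By \eqref{hyp},
\begin{equation}\label{pointwise}
f(t)\le f_\rho(t)+\rho^\delta g(t)\quad\text{for } t>0 \text{ and } 0<\rho\le L.
\end{equation}
We bound the average in two ways. Since $w$ is decreasing, H\"older's inequality gives
\begin{equation}\label{avg1}
w(t)f_\rho(t)\le\frac1\rho\int_{(t-\rho)_+}^tF\le\rho^{-1/\tau}.
\end{equation}
Next, $\int_0^t\big(f(y)-f(y-h)\big)\,dy=\int_{t-h}^tf$ for $h>0$, because $f=0$ on $(-\infty,0)$.
Integrating \eqref{pointwise} with $\rho=L$, we thus get
\begin{equation}\label{avg2}
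L^\delta G(t)\ge\int_0^t(f-f_L)=\frac1L\int_0^L\Big(\int_{t-h}^tf\Big)\,dh
\ge\frac12\int_{t-L/2}^tf=\frac L4\,f_{L/2}(t).
\end{equation}

At a point $t>0$ where $F(t)>0$, we multiply \eqref{pointwise} by $w(t)$ and choose
\[
\rho=\min\big\{(2/F(t))^\tau,\ L/2\big\}.
\]
If $\rho=(2/F(t))^\tau$, then $wf_\rho\le F/2$ at $t$ by \eqref{avg1}. If $\rho=L/2$, then
$wf_\rho\le CwG$ at $t$ by \eqref{avg2}. In both cases, since $\delta\ge0$,
\[
F\le\frac F2+CwG+\Big(\frac2F\Big)^{\tau\delta}wg .
\]
Subtract $F/2$ and multiply by $2F^{\tau-1}$. As $1+\tau\delta=\tau/m$, the result is
\[
F^\tau\le C\,(F^\tau)^{1-1/\tau}\,wG+C\,(F^\tau)^{1-1/m}\,wg .
\]
Integrating over $\{F>0\}$ and using H\"older's inequality and $\int F^\tau=1$, we obtain
$1\le C\|wG\|_\tau+C\|wg\|_m$. This is \eqref{key}.

\medskip
\noindent{\bf Step 2.} We estimate $\|wG\|_\tau$. In case $i)$, we have
$(wG)(t)=\int_0^tw(t-y)\,(wg)(y)\,dy$. Young's inequality for convolutions gives
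$\|wG\|_\tau\le\|w\|_{1/(1-\delta)}\|wg\|_m$, and $i)$ follows.

In case $ii)$, $w$ is bounded, so it suffices to show that $\|wG\|_\tau\le C\|g\|_m$. Since
$G(t)\le t^{1-1/m}\|g\|_m$, this is true whenever
\begin{equation}\label{mu}
\mu>\tau+1-\tau/m .
\end{equation}
As $\mu\ge\tau\ge m$, condition \eqref{mu} fails only if $\mu=\tau=m$. In that case $\tau>1$ and
$w(t)\le1/t$, and we use Hardy's inequality $\|G/t\|_\tau\le\frac{\tau}{\tau-1}\|g\|_\tau$
\cite[Theorem 327]{HLP}.
\end{proof}

\section{The radial inequalities in the fractional Sobolev spaces}\label{sect-rad}

In each assertion of Theorems~\ref{thm1} and~\ref{thm2}, there is $R>0$ such that $u=0$ outside
$B_R$ (case $i)$) or $u=0$ in $B_R$ (case $ii)$). We take for $u$ a finite Borel function of $|x|$.
With $e_1=(1,0,\dots,0)$ and $t\in\R$, set
\begin{equation}\label{def-f}
r(t)=\begin{cases}Re^{-t}&\text{in case } i),\\ Re^{t}&\text{in case } ii),\end{cases}
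\qquad\text{and}\qquad f(t)=|u(r(t)e_1)|.
\end{equation}
In both cases $f=0$ on $(-\infty,0)$. For $x=r(t)\omega$ with $\omega\in\mS^{d-1}$, we have
\begin{equation}\label{polar}
dx=r(t)^d\,dt\,d\omega .
\end{equation}
No constant below depends on $R$.

\subsection{A pointwise lemma}

\begin{lem}\label{lem-cap}
Set $V(t)=r(t)^s\,Du(r(t)e_1)$. Then $\Delta_\rho f(t)\le C\rho^sV(t)$ for $t\in\R$ and
$0<\rho\le\ln\Lambda$.
\end{lem}

\begin{proof}
Let $x=r(t)e_1$. In the integral defining $Du(x)$, keep only the points $y=r(t-h)\omega$ with
$0<h<\rho$ and $|\omega-e_1|<\rho$. They satisfy
\[
\Lambda^{-1}|x|\le|y|\le\Lambda|x|,\qquad |x-y|\le(1+\Lambda)\rho|x|,\qquad
|u(x)-u(y)|\ge|f(t)-f(t-h)|,
\]
and $\omega$ ranges over a spherical cap of measure at least $c\rho^{d-1}$. By \eqref{polar} and
Jensen's inequality,
\[
Du(x)^p\ge\frac{c\,|x|^d\rho^{d-1}}{(\rho|x|)^{d+sp}}\int_0^\rho|f(t)-f(t-h)|^p\,dh
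\ge\frac{c}{(\rho|x|)^{sp}}\,\big(\Delta_\rho f(t)\big)^p. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Set
\begin{equation}\label{bars}
\ba=\alpha-s+\frac dp,\qquad \bb=\beta+\frac dq,\qquad \bg=\gamma+\frac d\tau,
\end{equation}
so that \eqref{balance} reads $\bg=a\ba+(1-a)\bb$. Define $m\ge1$ by
$\frac1m=\frac ap+\frac{1-a}q$, and let $\delta=\frac1m-\frac1\tau$. From \eqref{balance} and
\eqref{def-sigma},
\begin{equation}\label{gap}
\frac ap+\frac{1-a}q-\frac1\tau=\frac ad\,\big(s-(\alpha-\sigma)\big).
\end{equation}
Hence \eqref{range} says exactly that $0\le\delta\le as$.

Since $f\ge0$, we have $\Delta_\rho f\le f$. Together with Lemma~\ref{lem-cap}, this yields, for
$0<\rho\le\ln\Lambda$,
\begin{equation}\label{mean}
\Delta_\rho f\le(C\rho^sV)^af^{1-a}\le\rho^\delta g,
\qquad\text{where } g=C^a(\ln\Lambda)^{as-\delta}\,V^af^{1-a}.
\end{equation}
Thus Proposition~\ref{pro-1d} applies with $L=\ln\Lambda$. As $u$ and $Du$ are radial, H\"older's
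inequality and \eqref{polar} give
\begin{equation}\label{holder}
\|r^{\bg}g\|_m\le C\,\|r^{\ba}V\|_p^a\,\|r^{\bb}f\|_q^{1-a}
\le C\,\|u\|_{\W}^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a}.
\end{equation}

We have $\bg>0$ in case $i)$ and $\bg<0$ in case $ii)$, so $r(t)^{\bg}=R^{\bg}e^{-|\bg|t}$ in both.
By \eqref{polar} and assertion $i)$ of Proposition~\ref{pro-1d} with $\kappa=|\bg|$,
\[
\||x|^\gamma u\|_{L^\tau(\R^d)}=|\mS^{d-1}|^{1/\tau}\,\|r^{\bg}f\|_\tau\le C\,\|r^{\bg}g\|_m .
\]
In view of \eqref{holder}, this proves \eqref{thm1-cl}. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Estimates \eqref{mean} and \eqref{holder} do not depend on the sign of $\bg$, and now $\bg=0$. In
both assertions, the logarithm equals $t+\ln2$ at $|x|=r(t)$. By \eqref{polar} and assertion $ii)$
of Proposition~\ref{pro-1d}, the left-hand side is
\[
|\mS^{d-1}|^{1/\tau}\,\|(t+\ln2)^{-\mu/\tau}f\|_\tau\le C\,\|g\|_m,
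\]
and we conclude by \eqref{holder}. \qed

\begin{remark}
If $\alpha-\sigma<s$, which includes the range of \cite[Theorem 1.2]{MN}, then $m<\tau$ and Hardy's
inequality is not used. Moreover, the proof shows that the assumption $\mu\ge\tau$ can then be
replaced by the weaker condition \eqref{mu}, that is, by
$\mu>1+\tau\big(1-\frac ap-\frac{1-a}q\big)$.
\end{remark}

\section{The radial inequalities in the Sobolev spaces}\label{sect-s=1}

Proposition~\ref{pro-1d} also gives the following first order result, which contains
\cite[Theorems 4.3 and 4.4]{MN}.

\begin{thm}\label{thm3}
Theorems~\ref{thm1} and~\ref{thm2} remain true for $s=1$ when $\|u\|_{\W}$ is replaced by
$\||x|^\alpha\nabla u\|_{L^p(\R^d\setminus\{0\})}$. This quantity is understood to be $+\infty$ if
$\nabla u\notin L^p_{loc}(\R^d\setminus\{0\})$.
\end{thm}

\begin{proof}
We may assume that $E=\||x|^\alpha\nabla u\|_{L^p(\R^d\setminus\{0\})}$ is finite, since otherwise
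either the right-hand side is infinite or $u=0$. We use the notation \eqref{def-f} and \eqref{bars},
with $s=1$. After a modification on a null set, $f$ is locally absolutely continuous, and
$\|r^{\ba}f'\|_{L^p(\R)}\le CE$ by \eqref{polar}.

This time set $V(t)=\|f'\|_{L^p(t-1,t)}$. H\"older's inequality takes the place of
Lemma~\ref{lem-cap}:
\[
\Delta_\rho f\le\rho^{1-1/p}\,V\quad\text{for } 0<\rho\le1 .
\]
Since $r(t)^{\ba}V(t)\le C\|r^{\ba}f'\|_{L^p(t-1,t)}$, we have $\|r^{\ba}V\|_k\le CE$ for $k=\infty$
and, by Fubini's theorem, for $k=p$. The same bound then holds for all $k\in[p,\infty]$.

By \eqref{range}, the number $\lambda=\big(1-(\alpha-\sigma)\big)/d$ lies in $[0,1]$. Define
$k\in[p,\infty]$ and $m\ge1$ by $\frac1k=\frac{1-\lambda}p$ and $\frac1m=\frac ak+\frac{1-a}q$.
By \eqref{gap},
\[
\delta:=\frac1m-\frac1\tau=a\lambda\Big(1-\frac1p\Big)\in\Big[0,\ a\Big(1-\frac1p\Big)\Big].
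\]
With $g=V^af^{1-a}$, we obtain, as in \eqref{mean} and \eqref{holder},
\[
\Delta_\rho f\le\rho^\delta g\quad\text{for } 0<\rho\le1,
\qquad
\|r^{\bg}g\|_m\le\|r^{\ba}V\|_k^a\,\|r^{\bb}f\|_q^{1-a}
\le CE^a\,\||x|^\beta u\|_{L^q(\R^d)}^{1-a}.
\]
The left-hand sides of the desired inequalities were expressed in terms of $f$ in
Section~\ref{sect-rad}. By Proposition~\ref{pro-1d} with $L=1$, each of them is at most
$C\|r^{\bg}g\|_m$, and the theorem follows.
\end{proof}

\end{document}
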